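\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\Ber}{\mathbf P}
\newcommand{\TT}{\mathcal T}
\newcommand{\dd}{\mathfrak d}
\DeclareMathOperator{\dist}{dist}

\title{Frobenius cycles and the arboreal Sen conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a rational map of degree $d\geq2$ over a $p$-adic field. Hamblen and
Jones conjectured that, if $f$ is post-critically finite and $p\mid d$, then
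every non-exceptional point has a backward orbit generating an arithmetically
profinite extension. We show that this fails in every such degree, and we
determine the polynomials for which it holds. More generally, for any rational
map with an inseparable cycle on the Berkovich line, the conclusion holds if and
only if some cycle is purely inseparable. The orbits can then be chosen to
satisfy Sen's inequalities. For maps of good reduction we decide the question
for each individual orbit. For post-critically bounded polynomials of $p$-power
degree we identify the fields of the tower with ramification subfields, removing
the technical hypothesis from a theorem of Sing.
\end{abstract}

\section{Introduction and statement of the main theorem}

Fix a finite extension $K$ of $\mathbb Q_p$, an algebraic closure $\overline K$
with completion $\mathbb C_p$, and the valuation $v$ on $\mathbb C_p$ for which
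$v(K^\times)=\mathbb Z$. Let $G_K^u$ ($u\geq0$) be the upper ramification
subgroups of the absolute Galois group $G_K$. If $L/K$ is algebraic, $L^{(u)}$
denotes the subfield of $L$ fixed by $G_K^u$. We call $L/K$ \emph{arithmetically
profinite} (APF) if it is infinite and every $L^{(u)}$ is finite over $K$
\cite{Wintenberger}. Such an extension has finite residue field and finite tame
ramification index.

Let $f\in K(X)$ have degree $d\geq2$, and write $f^n$ for its iterates. A
\emph{branch} above $b\in\PP(\overline K)$ is a sequence with
\[
        t_0=b,\qquad f(t_{n+1})=t_n\qquad(n\geq0).
\]
It defines fields $K_n=K(t_n)$ with union $K_\infty$, and we call it APF if
$K_\infty/K$ is APF. We call it a \emph{Sen branch} if $K_\infty/K$ is infinite
and there are constants $\alpha>0$ and $C$ such that
\begin{equation}\label{eq:sen}
        K_\infty^{(\alpha n-C)}\subset K_n\subset K_\infty^{(\alpha n+C)}
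        \qquad(n\gg0).
\end{equation}
These are the inclusions that Sen \cite{Sen} proved for totally ramified
$p$-adic Lie towers. Every Sen branch is APF. The point $b$ is
\emph{exceptional} if it has only finitely many iterated preimages.

The \emph{Arboreal Sen Conjecture} \cite[Conj.~1.5]{HJ} asserts that if $f$ is
post-critically finite (PCF) and $p\mid d$, then there is an APF branch above
every non-exceptional $b\in\PP(K)$.\footnote{In \cite{HJ} the term APF is
defined for totally wildly ramified extensions. We use Wintenberger's
definition. An APF extension becomes totally wildly ramified over its maximal
tame subextension, which is finite. Our counterexamples apply with either
convention.}

We say that $f$ has an \emph{inseparable cycle} if some iterate of $f$ is
conjugate over $\overline K$ to a map whose reduction, after cancelling common
factors, has the form
\[
        h(X^q),\qquad h\in\overline{\mathbb F}_p(X)\text{ nonconstant},
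        \quad q=p^a>1.
\]
If this can be done with $\deg h=1$, we say that $f$ has a \emph{Frobenius
cycle}. In both cases the degree is allowed to drop under reduction.

\begin{theorem}\label{thm:main}
Suppose that $f$ has an inseparable cycle. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item There is an APF branch above every non-exceptional $b\in\PP(\overline K)$.
\item There is a Sen branch above every non-exceptional $b\in\PP(\overline K)$.
\item The map $f$ has a Frobenius cycle.
\end{enumerate}
These conditions hold whenever $f$ has a repelling periodic point in
$\PP(\overline K)$.
\end{theorem}

No assumption on the critical orbits is made here. For PCF maps we obtain the
following answer to the conjecture.

\begin{corollary}\label{cor:conjecture}
Let $d$ be divisible by $p$.
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item A PCF polynomial of degree $d$ satisfies the Arboreal Sen Conjecture over
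all finite extensions of $K$ if and only if it has a Frobenius cycle.
\item The conjecture holds for all PCF polynomials of degree $d$ if and only if
$d$ is a power of $p$.
\item The conjecture fails for some PCF rational map of degree $d$ over
$\mathbb Q_p$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:polynomial}, the theorem applies to the polynomials in (1). If
$d$ is a power of $p$, such a polynomial has a conjugate with reduction $X^d$
\cite[Prop.~2.1]{Sing}, so it has a Frobenius cycle. The remaining assertions
follow from Examples~\ref{ex:power} and~\ref{ex:lattes}.
\end{proof}

We begin by computing the ramification along a branch that converges to a cycle,
which gives (c)$\Rightarrow$(b). Next we show that, in the absence of Frobenius
cycles, nearby preimages of a suitable periodic disc all have the same radius.
This rigidity allows us to choose a base point above which no branch is APF.

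\subsection*{Relation with previous work}

The earlier positive results on the conjecture concern good reduction of the
form $cX^q$. Cais, Davis and Lubin \cite{CDL} proved the APF property for towers
of this kind that start from a uniformizer. Hamblen and Jones
\cite[Thm.~1.4]{HJ} applied their criterion to rational maps with special base
points. Sing \cite{Sing} treated post-critically bounded polynomials of
$p$-power degree, assuming that the limit of $e(K_n/K)v(t_n)$ is prime to $p$.
Corollary~\ref{cor:sing} removes this assumption. Feiner \cite{Feiner} studied
the weaker property of infinite wild ramification for PCF polynomials with
potential good reduction.

Barcau and Pa\c sol \cite{BP} considered monic integral polynomials with
inseparable reduction. They proved that each integral branch is unramified or
deeply ramified, and they found a deeply ramified branch of $X^{2p}$ that is not
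APF. We use two of their estimates \cite[Lemmas~2.2 and~4.1]{BP}. As they do, we
study the different by expressing $t_n$ as a polynomial in a uniformizer and
differentiating.

Inseparable periodic points were studied by Rivera-Letelier \cite{RL}. The
profiles of Section~\ref{sec:clean} are an elementary case of Temkin's
\cite{Temkin}. The maps in Proposition~\ref{prop:tree} are closely related to
the affine Bernoulli maps of Favre and Rivera-Letelier \cite{FRL}, and
Lemma~\ref{lem:stable} uses the geometric view of ramification due to Fontaine
\cite{Fontaine} and Abbes--Saito \cite{AS}. We do not treat rational maps that
have neither an inseparable cycle nor potential good reduction. No polynomial
covered by the conjecture is of this kind.

\section{Basic lemmas}

We write $D(a,\rho)=\{x:v(x-a)\geq\rho\}$, and $\rho(D)=\rho$ for this disc $D$.
Thus small discs have large $\rho$.

\subsection{Ramification groups}

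Let $L/K$ be finite, with $\OO_L=\OO_K[y]$, and put
\[
        \Theta_{L/K}(\rho)=\sum_\sigma\min\{\rho,v(\sigma y-y)\},
\]
where $\sigma$ runs over all $K$-embeddings of $L$. We use the same formula,
with the same $v$, over other base fields. This is the Herbrand function up to
normalization, and it has the following properties; see \cite[Ch.~IV]{Serre}
and, for non-Galois extensions, \cite[Appendix]{Deligne} and \cite{Lubin}.
\begin{enumerate}[label=(R\arabic*)]
\item If $u\geq0$ and $\Theta_{L/K}(\rho)=u+1$, then $G_K^uy$ is the set of
conjugates of $y$ in $D(y,\rho)$. On this disc the minimal polynomial of $y$ has
valuation at least $u+1$.
\item In a totally ramified tower,
$\Theta_{L'/K}=\Theta_{L/K}\circ\Theta_{L'/L}$.
\end{enumerate}

\begin{lemma}\label{lem:base}
Let $K'/K$ be finite and put $K'_n=K'K_n$. Then $K_\infty/K$ is APF if and only
if $K'_\infty/K'$ is. There is an affine function $\psi$ of slope $e(K'/K)$ such
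that, for large $n$ and $u$,
\[
        K_n=K_\infty\cap K'_n,\qquad
        K_\infty^{(u)}=K_\infty\cap (K'_\infty)^{(\psi(u))},
\]
where the last ramification subfield is taken over $K'$.
\end{lemma}

\begin{proof}
For large $u$ we have $G_K^u=G_{K'}^{\psi(u)}$, where $\psi$ is the final affine
piece of the inverse Herbrand function. This gives the second equality. It also
gives the first assertion, since $G_{K'_\infty}$ has finite index in
$G_{K_\infty}$. The degrees $[K'_n:K_n]$ are eventually constant, and then
$K'_n$ and $K_\infty$ are linearly disjoint over $K_n$.
\end{proof}

So, to prove that a branch is Sen, or that it is not APF, we may enlarge $K$,
change coordinate and discard finitely many terms. We may also replace $f$ by
$f^k$ and $(t_n)$ by $(t_{kn})$.

\begin{lemma}\label{lem:ax}
Let $L/K$ be finite. There is a constant $C$ with the following property. If
$z\in\overline K^\times$, $S\geq1$ and $v(\sigma z/z-1)\geq1/S$ for all
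$\sigma\in G_L$, then $p^kv(z)\in v(L^\times)$ for some $k\geq0$ with
$p^k\leq CS$.
\end{lemma}

\begin{proof}
If $v(y-1)\geq s>0$, then $v(y^p-1)\geq\min\{ps,s+v(p)\}$. Hence, for some
$p^k\leq CS$, the element $z'=z^{p^k}$ satisfies
$v(\sigma z'/z'-1)>c:=pv(p)/(p-1)^2$ for all $\sigma\in G_L$. By Ax's theorem
\cite{Ax}, there is $a\in L$ with
$v(z'-a)\geq\min_\sigma v(\sigma z'-z')-c>v(z')$. Thus $v(z')=v(a)$.
\end{proof}

\subsection{The Berkovich line}

Let $\Ber$ be the Berkovich projective line over $\mathbb C_p$, with hyperbolic
metric $\dist$ measured by $v$. Discs are also regarded as subsets of $\Ber$. A
closed disc with $\rho\in\mathbb Q$ and its type II boundary point are denoted
by the same letter. The \emph{directions} at a point $\xi$ are the components of
$\Ber\setminus\{\xi\}$. We use the following facts from
\cite[Chs.~9--10]{BR} and \cite[Chs.~7--8]{Benedetto}.
\begin{enumerate}[label=(B\arabic*)]
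\item If $\xi$ has type II, then $f$ induces a nonconstant rational map over
$\overline{\mathbb F}_p$, its \emph{reduction at $\xi$}, from the directions at
$\xi$ to those at $f(\xi)$. If it sends $w'$ to $w$, then $f(w')=w$ or
$f(w')=\Ber$. The second case occurs for only finitely many $w'$, called
\emph{bad}.
\item Along a segment, $f$ is piecewise affine with slopes in $\{1,\dots,d\}$
and finitely many breaks, all of type II. The slope at a type II point in a
given direction is the multiplicity of the reduction. Images and preimages of
segments are finite unions of segments. A segment can be lifted through any
preimage of one of its points.
\item The Julia set $J\subset\Ber$ is compact, completely invariant and the same
for all iterates. It contains no exceptional point. It contains the classical
repelling periodic points, and every type II point fixed by an iterate with
reduction of degree at least two. If an open set $W$ meets $J$, then
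$\bigcup_nf^n(W)$ contains every point of $\Ber$ other than the classical
exceptional points.
\end{enumerate}
In this language, an inseparable (respectively Frobenius) cycle is given by a
type II point fixed by an iterate whose reduction there is inseparable
(respectively purely inseparable of degree greater than one).

Let $v_G$ be the Gauss valuation. For a nonzero rational function $R$ there is
an integer $k$ such that
\begin{equation}\label{eq:gauss}
        v(R(x))=v_G(R)+k\,v(x)\qquad\text{whenever $v(x)>0$ is small.}
\end{equation}
If $v_G(R)=0$, then $k$ is the order at $0$ of the reduction of $R$. A sequence
of classical points converges to the Gauss point exactly when its chordal
distance to each classical point tends to $1$.

\begin{lemma}\label{lem:newton}
Suppose that the reduction of $P\in K(X)$ is nonconstant and has a zero of order
$m\geq1$ at $0$. If $v(t)>0$ is small, then $P(x)=t$ has exactly $m$ solutions
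of valuation $v(t)/m$, counted with multiplicity.
\end{lemma}

\begin{proof}
Write $P=A/B$ with $v_G(A)=v_G(B)=0$, and let $k$ be the order at $0$ of the
reduction of $B$. For small $v(t)$, the Newton polygon of $A-tB$ has a side
joining $(k,v(t))$ to $(k+m,0)$.
\end{proof}

\begin{lemma}\label{lem:contraction}
Let $P\in\OO_K[[X]]$ with $P(0),P'(0)\in\mathfrak m_K$. Then $P$ has a fixed
point $a\in\mathfrak m_K$. Every branch of $P$ in the open unit disc is either
constant, equal to $a$, or satisfies $v(t_n)\to0$.
\end{lemma}

\begin{proof}
The map $P$ is a contraction of $\mathfrak m_K$, which gives $a$. Translate $a$
to $0$. As in \cite[Lemma~2.2]{BP}, we have
$v(t_{n+1})\leq\max\{v(t_n)-1,v(t_n)/2\}$ whenever $t_n\neq0$.
\end{proof}

\begin{lemma}\label{lem:approach}
Let $F$ be an iterate of $f$ that fixes a type II point $\omega$ with
inseparable reduction $\bar F$. Above every non-exceptional
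$b\in\PP(\overline K)$ there is a branch of $F$ converging to $\omega$.
\end{lemma}

\begin{proof}
Take $\omega$ to be the Gauss point. All orbits of $\bar F$ are finite. Hence
there is a finite set $\mathcal B$ of directions, stable under $\bar F$, that
includes the bad directions and those containing a critical point. Choose a
centre in each $w\in\mathcal B$, and for $x\in w$ let $s(x)>0$ be the valuation
of its chordal distance to that centre. Remove from $\Ber$ the closed discs
$\{s\geq\varepsilon\}$, with $\varepsilon$ small. This leaves a neighbourhood
$W$ of $\omega$, which contains an iterated preimage $x_0$ of $b$ by (B3).

Choose a backward orbit $(w_j)$ of the direction of $x_0$ under $\bar F$. Given
$x_j\in w_j\cap W$, we can find a preimage $x_{j+1}\in w_{j+1}\cap W$. This
follows from (B1) if $w_{j+1}\notin\mathcal B$. Otherwise it follows from
Lemma~\ref{lem:newton}, with $s(x_{j+1})\leq s(x_j)/p$.

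If $(w_j)$ is not periodic, each direction occurs finitely often, so
$x_j\to\omega$. If it is a cycle in $\mathcal B$, then $s(x_j)\to0$. If it is a
cycle outside $\mathcal B$, each step offers at least $p$ distinct choices. We
can then make $(x_j)$ nonperiodic and apply Lemma~\ref{lem:contraction} to the
return map.
\end{proof}

\subsection{Clean discs and their profiles}\label{sec:clean}

Write $f=A/B$ in lowest terms and
\[
        A(X+z)B(X)-A(X)B(X+z)=\sum_{i\geq1}N_i(X)z^i.
\]
Let $\Gamma\subset\Ber$ be the convex hull of $\infty$, the zeros of $B$ and the
zeros of the nonzero $N_i$. By (B2), $f(\Gamma)$ is a finite tree whose ends are
algebraic or of type II. We can therefore fix a finite extension $M/K$ such that
the convex hull $\TT$ of $\PP(M)$ contains $\Gamma$ and $f(\Gamma)$. All
critical points, and so all exceptional points, lie in $\PP(M)$.

The nonclassical points of $\TT$ are the points $D(a,s)$ with $a\in M$ and
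$s\in\mathbb R$. They form a locally finite tree, whose \emph{vertices} are
those with $s\in v(M^\times)$. We call a disc \emph{clean} if it contains no
point of $\PP(M)$, or equivalently if it misses $\TT$. The components of
$\Ber\setminus\TT$ are the maximal clean open discs.

\begin{lemma}\label{lem:profile}
Let $V$ be a clean disc and $V'$ a component of $f^{-n}(V)$. Then $V'$ is a
clean disc mapped onto $V$. There is a concave piecewise affine function $\Phi$,
with finitely many breaks and positive integer slopes, such that
\[
        f^n(D(a,\rho))=D(f^n(a),\Phi(\rho))\qquad\text{for all }D(a,\rho)\subset V'.
\]
For rational $\rho$, the left and right slopes of $\Phi$ at $\rho$ are the
degree and the inseparable degree of the reduction of $f^n$ at $D(a,\rho)$. For
large $\rho$ we have $\Phi(\rho)=\rho+v((f^n)'(a))$.
\end{lemma}

\begin{proof}
It suffices to take $n=1$. Since $V$ misses $f(\Gamma)$, the set $V'$ lies in a
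component of $\Ber\setminus\Gamma$, where $f$ is a power series. So $V'$ is a
disc, and it is clean because $f$ preserves $\PP(M)$. On $V'$ the valuations of
$B$ and of the $N_i$ are constant, and
\[
        f(a+z)-f(a)=\frac{\sum_iN_i(a)z^i}{B(a)B(a+z)}.
\]
Thus $\Phi(\rho)=\min_i\{v(N_i)-2v(B)+i\rho\}$. The reduction at $D(a,\rho)$ is
a polynomial whose degree is the largest minimizing index. Its multiplicity at
the class of $a$ is the smallest minimizing index. This does not depend on the
centre $a$, so it is the inseparable degree.
\end{proof}

We call $\Phi$ the \emph{profile} of $f^n$ on $V'$.

\begin{lemma}\label{lem:return}
Let $V$ be a clean closed disc containing an open disc that meets $J$. Let $V'$
be a component of $f^{-n}(V)$ that meets $V$, with $n\geq1$ and profile $\Phi$.
Then $V'\subsetneq V$. If $\rho>\rho(V')$ and $\Phi(\rho)=\rho$, then $f^n$
fixes a disc $D(a,\rho)\subset V'$.
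\end{lemma}

\begin{proof}
If $V\subset V'$, then $f^n(V)\subset V$, contrary to (B3). So $V'\subsetneq V$,
and $f^n(X)-X$ has a zero $a\in V'$ by the Newton polygon. Now apply
Lemma~\ref{lem:profile}.
\end{proof}

\section{Ramification along a convergent branch}

The points $t_n$ need not be uniformizers, so the distances between their
conjugates do not directly give the ramification breaks. We show that, in the
purely inseparable case, they do so in the limit.

\begin{proposition}\label{prop:local}
Let $P_0,P_1,\ldots$ range over a finite subset of $K(X)$. Suppose that each has
nonconstant reduction of inseparable degree $q\geq1$, with a zero of order
$m\geq2$ at $0$. Let $t_n\in\overline K$ satisfy $P_n(t_{n+1})=t_n$, $v(t_n)>0$
and $v(t_n)\to0$, and put $K_n=K(t_n)$. Then $K_\infty/K$ is infinite, and:
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item if $m>q$, it is not APF;
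\item if $m=q$ and $v_G(P_n')=\alpha$ for all $n$, then \eqref{eq:sen} holds;
\item if moreover $\alpha=v(q)$, then $K_n=K_\infty^{(\alpha n+\beta)}$ for some
$\beta$ and all large $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:base}, we may at any stage discard finitely many terms,
replace $K$ by $K_0$ and renormalize $v$. Write $P=P_n$ and $x=t_{n+1}$, with
$n$ large.

\emph{The conjugates of $x$.} By \eqref{eq:gauss} and Lemma~\ref{lem:newton},
$v(x)=v(t_n)/m$ and $[K_{n+1}:K_n]\leq m$. As in \cite[Prop.~2.3]{Sing}, the
positive integers $e(K_n/K)v(t_n)$ are then nonincreasing, and we may assume
that they all equal $\nu$. So $K_{n+1}/K_n$ is totally ramified of degree $m$,
and $v(t_n)=\nu/m^n$. The conjugates of $x$ over $K_n$ are exactly the solutions
in Lemma~\ref{lem:newton}.

Choose uniformizers $\pi_n$ of $K_n$. Put $\Theta_n=\Theta_{K_n/K}$, and let
$\dd_n$ be the valuation of the different of $K_n/K$. For a $K_n$-embedding
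$\sigma\neq1$ of $K_{n+1}$, put $\gamma(\sigma)=v(\sigma\pi_{n+1}-\pi_{n+1})$.
Then
\begin{equation}\label{eq:gamma}
        \gamma(\sigma)\leq v(\sigma x-x),\qquad
        \sum_{\sigma\neq1}\gamma(\sigma)=\dd_{n+1}-\dd_n.
\end{equation}
With $P^{[i]}=P^{(i)}/i!$, the series
\begin{equation}\label{eq:taylor}
        P(x+z)-P(x)=\sum_{i\geq1}P^{[i]}(x)z^i
\end{equation}
converges for $v(z)>v(x)$. Its zeros are the differences $\sigma x-x$, including
$0$, that lie in this disc. The reduction of $P^{[i]}$ vanishes for $0<i<q$ and
is nonzero for $i=q$. For $i=m$ it is finite and nonzero at $0$. So
\eqref{eq:gauss} gives
\begin{equation}\label{eq:coefficients}
\begin{gathered}
        v(P^{[i]}(x))\geq1-O(v(x))\quad(0<i<q),\\
        v(P^{[q]}(x))=O(v(x)),\qquad v(P^{[m]}(x))=0.
\end{gathered}
\end{equation}

\emph{Proof of \textup{(1)}.} If all $m$ conjugates lie in $D(x,\rho)$ with
$\rho>v(x)$, then the term of degree $m$ in \eqref{eq:taylor} is dominant on
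$D(0,\rho)$. Hence $(m-q)\rho\leq v(P^{[q]}(x))$. It follows that some $\sigma$
has $\gamma(\sigma)\leq u/m^{n+1}$, with $u>0$ independent of $n$. Since
$\Theta_{n+1}(\rho)\leq m^{n+1}\rho$, property (R1) shows that
$\sigma\pi_{n+1}\notin G_K^u\pi_{n+1}$. Thus
$G_K^uG_{K_{n+1}}\neq G_K^uG_{K_n}$ for all large $n$, and $K_\infty^{(u)}$ is
infinite.

\emph{The differents are unbounded.} From now on $m=q$. Put $c=1/(2q)$. For
$v(x)<\rho\leq c$, the series \eqref{eq:taylor} has at least $q$ zeros in
$D(0,\rho)$ by \eqref{eq:coefficients}, and hence exactly $q$. So $P$ maps
$D(x,\rho)$ onto $D(t_n,q\rho)$ with degree $q$. The Newton polygon of the first
$q$ terms gives
\begin{equation}\label{eq:distances}
        v(\sigma x-x)\geq c,\qquad
        \sum_{\sigma\neq1}v(\sigma x-x)=v(P'(x))=\alpha+O(q^{-n}).
\end{equation}

Write $t_n=T_n(\pi_n)$ with $T_n\in\OO_K[X]$ of degree less than $q^n$. The
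nonzero terms of such an expression have distinct valuations
\cite[Lemma~4.1]{BP}. Hence the first unit coefficient of $T_n$ is that of
$X^\nu$, and
\[
        \lambda_n:=v(T_n'(\pi_n))\quad\text{satisfies}\quad
        0\leq\lambda_n\leq v(\nu)+1.
\]

Fix $k$ with $q^k>\nu$, and let $N=n+k$. Pulling back discs $k$ times shows that
all $K_n$-conjugates of $t_N$ lie in $D(t_N,c/q^k)$. On the open unit disc,
$T_N(X)-t_N$ is a unit times a product of $\nu$ monic linear factors. So the
$q^k$ conjugates of $\pi_N$ over $K_n$ lie in $\nu$ discs with
$\rho=c/(\nu q^k)$. Two of them lie in the same disc, whence
$\dd_{n+k}-\dd_n\geq c/(\nu q^k)$. Therefore $\dd_n\to\infty$.

\emph{Comparison with the uniformizer.} The module
$\Omega_{\OO_{K_{n+1}}/\OO_K}$ is generated by $d\pi_{n+1}$, and its annihilator
is the different \cite[Ch.~III, \S7]{Serre}. Its quotient by $d\pi_n$ is
$\Omega_{\OO_{K_{n+1}}/\OO_{K_n}}$. Since $\dd_n>0$, it follows that
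$d\pi_n=s\,d\pi_{n+1}$ with $v(s)=\dd_{n+1}-\dd_n$. Write $P=A_1/A_2$ with
$A_1,A_2\in\OO_K[X]$. Differentiating $A_2(x)t_n=A_1(x)$ gives
\[
        A_2(x)\,T_n'(\pi_n)\,s\equiv A_2(x)\,P'(x)\,T_{n+1}'(\pi_{n+1})
\]
modulo the different of $K_{n+1}/K$. The right side has bounded valuation, while
$\dd_{n+1}\to\infty$. So both sides have the same valuation for large $n$. By
\eqref{eq:gamma} and \eqref{eq:distances}, this says that
\[
        \lambda_n-\lambda_{n+1}
        =\sum_{\sigma\neq1}\bigl(v(\sigma x-x)-\gamma(\sigma)\bigr).
\]
Every term on the right is nonnegative and $\lambda_n\geq0$, so the sum over $n$
converges. Consequently
\begin{equation}\label{eq:limit}
        \gamma(\sigma)=v(\sigma x-x)+o(1),\qquad
        \dd_n-\alpha n\ \text{ converges}.
\end{equation}

\emph{Proof of \textup{(2)}.} Let $\gamma_j^-$ and $\gamma_j^+$ be the least and
greatest $\gamma(\sigma)$ for $K_{j+1}/K_j$. We may assume that they all lie in
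a fixed interval $[c/2,c']$. Property (R1) gives two implications.
\begin{enumerate}[label=(\roman*),nosep]
\item If $u+1>\Theta_{j+1}(\gamma_j^+)$ for all $j<n$, then $G_K^u$ fixes
$K_1,\dots,K_n$ in turn, so $K_n\subset K_\infty^{(u)}$.
\item If $u+1\leq\Theta_{j+1}(\gamma_j^-)$ for all $j\geq n$, then $G_K^u$
induces every $K_j$-embedding of $K_{j+1}$ for these $j$, so
$K_\infty^{(u)}\subset K_n$.
\end{enumerate}
For $\rho\geq c/2$ we have $\Theta_{K_{j+1}/K_j}(\rho)\geq\rho+c/2$. We always
have $\Theta_{K_{j+1}/K_j}(\rho)\leq\rho+\dd_{j+1}-\dd_j$, with equality for
$\rho\geq\gamma_j^+$. In the composition given by (R2), equality therefore holds
at all but boundedly many steps. Thus $\Theta_j(\rho)=\dd_j+O(1)=\alpha j+O(1)$
uniformly on $[c/2,c']$, and (i) and (ii) give \eqref{eq:sen}.

\emph{Proof of \textup{(3)}.} From $iP^{[i]}=(P')^{[i-1]}$ we get
$v_G(P^{[i]})\geq v(q)-v(i)$. The Newton polygon of \eqref{eq:taylor}, together
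with \eqref{eq:limit}, gives
\[
        \limsup\gamma_j^+\leq\max_{2\leq i\leq q}\frac{v(i)}{i-1}=\frac{v(p)}{p-1},
        \qquad
        \liminf q\gamma_j^-\geq q\min_{1\leq i<q}\frac{v(q)-v(i)}{q-i}
        =\frac{p\,v(p)}{p-1}.
\]
We may therefore assume that some open interval $I$ satisfies
$\gamma_j^+<\rho<q\gamma_j^-$ for all $j$ and all $\rho\in I$. For such $\rho$
we have $\Theta_j(\rho)=\rho+\dd_j$. Also
$\Theta_{j+1}(\gamma_j^-)=\Theta_j(q\gamma_j^-)$. So (i) and (ii) both apply
when $u+1-\dd_n\in I$. Since $\dd_n-\alpha n$ converges, we can take
$u=\alpha n+\beta$ for a suitable $\beta$.
\end{proof}

\begin{corollary}\label{cor:convergent}
Let $F$ be an iterate of $f$ fixing a type II point $\omega$, with reduction
$\bar F$ of inseparable degree $q$. Let $(t_n)$ be a branch of $F$ converging to
$\omega$, and let $w_n$ be the direction of $t_n$. The branch is APF if and only
if, from some index on, $(w_n)$ is periodic and $\bar F$ has multiplicity $q$ at
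each $w_n$. In that case $q>1$ and the branch is Sen.
\end{corollary}

\begin{proof}
Take $\omega$ to be the Gauss point. By (B1) and \eqref{eq:gauss},
$\bar F(w_{n+1})=w_n$ for large $n$. An APF branch has finite residue field, so
this backward orbit is then finite, hence periodic. In the periodic case, pass
to an iterate and a coordinate for which every $w_n$ is the class of $0$. If $m$
is the multiplicity there, then $v(t_n)=m\,v(t_{n+1})\to0$, so $m\geq2$. Now
apply Proposition~\ref{prop:local}. The passage to an iterate is harmless, since
multiplicities multiply under composition and are never less than the
inseparable degree.
\end{proof}

\section{Unequal radii force a Frobenius cycle}

In this section $f$ has an inseparable cycle. We first find one outside $\TT$.

\begin{lemma}\label{lem:clean-cycle}
If $J\not\subset\TT$, then some iterate $F$ of $f$ fixes a clean closed disc
$\zeta$ with inseparable reduction.
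\end{lemma}

\begin{proof}
Choose a clean closed disc $V$ containing an open disc $V^\circ$ that meets $J$,
and an algebraic point $x_0\in V$. Let $f^k$ fix a type II point $\omega$ with
inseparable reduction. By Lemma~\ref{lem:approach}, there is a branch
$x_j\to\omega$ of $f^k$. In a coordinate where $\omega$ is the Gauss point, the
chordal derivative of $f^k$ at $x_j$ tends to the Gauss norm of $(f^k)'$, which
is less than $1$. So the chordal derivative of $f^{kj}$ at $x_j$ tends to $0$,
in any coordinate.

The set $\{\omega,x_0,x_1,\dots\}$ is compact and contains no exceptional point.
By (B3), $x_j=f^{i_j}(x_j')$ with $x_j'\in V^\circ$ and $i_j$ bounded. Each
rational map has bounded chordal derivative, and $V$ is a bounded disc. Hence,
for some large $j$ and $n=kj+i_j$, we have $f^n(x_j')=x_0$ and
$v((f^n)'(x_j'))>0$.

Let $\Phi$ be the profile of $f^n$ on the component $V'$ of $f^{-n}(V)$
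containing $x_j'$. By Lemma~\ref{lem:return}, $\Phi(\rho)-\rho$ is negative at
$\rho(V')$. It is positive for large $\rho$. At its largest zero the right slope
of $\Phi$ exceeds $1$, and Lemma~\ref{lem:return} provides $\zeta$.
\end{proof}

Fix such $F$ and $\zeta$, and let $Z$ be the set of iterated preimages of the
point $\zeta$ under $f$. Its elements are clean closed discs, and $Z\subset J$.
By (B3), every open set that meets $J$ also meets $Z$.

\begin{proposition}\label{prop:rigid}
Suppose that $J\not\subset\TT$ and that $f$ has no Frobenius cycle. There are a
clean closed disc $U\supsetneq\zeta$ and an integer $N$ such that:
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item every point of $Z$ in $U$ has the same radius as $\zeta$;
\item $F^N(U)\supset J$, and $Z$ is bounded for $\dist$;
\item points of $Z$ in the same component of $\Ber\setminus\TT$ have the same
radius.
\end{enumerate}
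\end{proposition}

\begin{proof}
In this proof we subtract a constant from every $\rho$, so that $\zeta=D(a,0)$.
Let $\Phi$ be the profile of $F$ on a disc slightly larger than $\zeta$. Its
left and right slopes at $0$ are $m\geq q\geq2$. Choose a rational
$\varepsilon>0$ so small that $U=D(a,-\varepsilon)$ lies in that disc and $\Phi$
has no nonzero break in $[-\varepsilon,\varepsilon]$. Then
$U_j=D(a,-\varepsilon/m^j)$ is a component of $F^{-j}(U)$, with profile
$\Phi^j$.

(1) Suppose that $\eta\in Z$ lies in $U$ and $\rho(\eta)\neq0$. Its preimages
under $F^j$ in $U_j$ have $\rho=\Phi^{-j}(\rho(\eta))$, which is nonzero and
tends to $0$. So we may assume that $0<|\rho(\eta)|<\varepsilon$. Let
$\kappa\in\{m,q\}$ be the slope of $\Phi$ at $\rho(\eta)$.

Let $g$ be an iterate of $f$ with $g(\eta)=\zeta$. Fix $i$ so large that the
component $V$ of $g^{-1}(U_i)$ containing $\eta$ lies in $U$. The profile $\Psi$
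of $g$ on $V$ vanishes at $\rho(\eta)$. For large $j$, the equation
\[
        \Psi(r)=r/\kappa^j
\]
has a rational solution $r_j$, and $r_j\to\rho(\eta)$. Since $\rho(\eta)\neq0$,
we have $r_j\neq\rho(\eta)$. Hence, for large $j$, the number $r_j$ exceeds
$\rho(V)$ and is not a break of $\Psi$.

Take such a $j>i$ and a component $W\subset U_j$ of $F^{-j}(V)$. The map
$g\circ F^j$ sends $W\subset U_i$ onto $U_i$, with profile $\Psi\circ\Phi^j$.
This profile fixes $r_j/\kappa^j>\rho(W)$. It has no break there, and its slope
is at least $\kappa^j$. By Lemmas~\ref{lem:return} and~\ref{lem:profile}, $f$
has a Frobenius cycle, which was excluded.

(2) Let $U^\circ$ be the direction at $U$ containing $\zeta$. The open sets
$F^j(U^\circ)$ increase. By (B3) and compactness, one of them, say
$F^N(U^\circ)$, contains $J$ and a point of $\PP(M)$. Each point of $Z$ is then
the image under $F^N$ of a point of $Z$ in $U$. By (1), the latter is within
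distance $2\varepsilon$ of $\zeta$, and $F^N$ is Lipschitz by (B2).

(3) Two such points lie in a common clean closed disc $V$. By (2), some
component $V'$ of $F^{-N}(V)$ meets $U$. It cannot contain $U$, because $F^N(U)$
meets $\PP(M)$. So $V'\subset U$. Both points have preimages in $V'$, and these
have the same radius by (1). Lemma~\ref{lem:profile} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:classical}
If $J$ contains a classical point, then $f$ has a Frobenius cycle.
\end{corollary}

\begin{proof}
The open set $\Ber\setminus\PP(M)$ contains the inseparable cycle. By (B3) it
contains a preimage of the given point, so $J\not\subset\TT$. Suppose that there
is no Frobenius cycle, and take $U$ as above. By (B3) again, $U$ contains a
classical point of $J$. Arbitrarily small discs around it meet $Z$, contrary to
Proposition~\ref{prop:rigid}(1).
\end{proof}

\section{Choice of the base point and proof of the main theorem}

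Until the proof of Theorem~\ref{thm:main}, we suppose that $f$ has an
inseparable cycle and no Frobenius cycle. We look for a non-exceptional point
with no APF branch.

Consider a branch above a point $b\notin\PP(M)$. Let $Y_n$ be the component of
$\Ber\setminus\TT$ containing $t_n$, and let $\xi_n\in\TT$ be its boundary
point. By Lemma~\ref{lem:profile}, $f(Y_{n+1})$ is an open disc containing
$Y_n$. Hence
\begin{equation}\label{eq:jump}
        \text{either}\quad f(Y_{n+1})=Y_n\ \text{ and }\ f(\xi_{n+1})=\xi_n,
        \qquad\text{or}\quad \xi_n\in f(Y_{n+1}).
\end{equation}

\begin{lemma}\label{lem:end}
Let $(\omega_n)$ be a periodic backward orbit of type II points of $\TT$, at
each of which only finitely many directions meet $J$. Suppose that
$\dist(\xi_n,\omega_n)\to0$, that no disc occurs infinitely often among the
$Y_n$, and that the direction of $t_n$ at $\omega_n$ meets $J$ for large $n$.
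Then the branch is not APF.
\end{lemma}

\begin{proof}
Let $k$ be the period and put $\omega=\omega_0$. A given classical point $a$
lies outside $Y_{kn}$ for large $n$. The paths from $\omega$ to $a$ and to
$t_{kn}$ then separate within distance $\dist(\xi_{kn},\omega)$ of $\omega$.
Thus $t_{kn}\to\omega$.

Suppose that the branch is APF. By Corollary~\ref{cor:convergent}, the reduction
at $\omega$ of some iterate fixes a direction $w$ meeting $J$, with multiplicity
equal to its inseparable degree $q>1$. By (B1), every iterated preimage of $w$
meets $J$. These directions form a finite set stable under taking preimages, so
each has exactly one preimage. The reduction therefore has degree $q$, and
$\omega$ gives a Frobenius cycle, a contradiction.
\end{proof}

When $J$ lies in $\TT$, the base point is chosen to force tame ramification.

\begin{proposition}\label{prop:tree}
If $J\subset\TT$, then some non-exceptional point has no APF branch.
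\end{proposition}

\begin{proof}
If $J$ is a single point, then $f$ has good reduction in a suitable coordinate.
The reduction is not purely inseparable, so it is not injective and has a
nonperiodic point. Every branch above a lift of this point has infinite residue
field.

Suppose now that $J$ has at least two points. By Corollary~\ref{cor:classical}
and compactness, $J$ lies in a bounded subtree of $\TT$. A nonclassical point of
$\TT$ that is not a vertex has exactly two directions meeting $\TT$. Let
$\mathcal I$ be the set of such points for which both directions meet $J$. It is
a nonempty finite union of bounded open intervals.

Let $\xi=D(c,s)\in\mathcal I$ have type II, with $c\in M$, and let
$f(\xi')=\xi$. By (B1), each direction at $\xi'$ lying over one of these two
directions meets $J$. So $\xi'\in\TT$, say $\xi'=D(a,s')$ with $a\in M$. Now $s$
is the valuation of $f-c$ at $\xi'$, which lies in $v(M^\times)+\mathbb Zs'$.
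Thus $\xi'$ is not a vertex, and $\xi'\in\mathcal I$. The reduction at $\xi'$
then has a single zero and a single pole, so it is a monomial of degree $\pm m$,
and
\begin{equation}\label{eq:congruence}
        s\equiv\pm ms'\pmod{v(M^\times)}.
\end{equation}
In particular, the slopes of $f$ on the two sides of $\xi'$ in $\TT$ agree. By
(B2), the component of $\mathcal I$ containing $\xi$ therefore lifts into the
one containing $\xi'$ by an affine map of ratio $\pm1/m$.

Choose $D(c,s_0)\in\mathcal I$, with $c\in M$, such that the order of $s_0$ in
$\mathbb Q/v(M^\times)$ is divisible by $d!$. Choose $b\in\overline K$ with
$v(b-c)=s_0$, and suppose that a branch above $b$ is APF. Then
$\xi_0\in\mathcal I$. An open disc containing a point of $\mathcal I$ meets $J$,
whereas $f(Y_{n+1})$ does not. So \eqref{eq:jump} gives, by induction,
$f(\xi_{n+1})=\xi_n$ and $\xi_n\in\mathcal I$.

Write $\xi_n=D(a_n,s_n)$ with $a_n\in M$, so that $s_n=v(t_n-a_n)$, and let
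$m_n$ be the degree at $\xi_{n+1}$. By \eqref{eq:congruence}, the order of
$s_{n+1}$ is $m_n$ times that of $s_n$. The tame ramification is finite, so
$m_n$ is a power of $p$ for large $n$. If $m_n=1$, then $t_{n+1}$ is the only
preimage of $t_n$ on the circle $v(X-a_{n+1})=s_{n+1}$, and it lies in $M(t_n)$.
Since $K_\infty/K$ is infinite, $m_n>1$ infinitely often.

Some component $I$ of $\mathcal I$ contains infinitely many $\xi_n$. Composing
the lifts between two late visits gives an affine map $I\to I$ of ratio
$\pm p^{-k}$. No composition of such maps with $k\geq1$ has a fixed point in
$I$, since that would be a Frobenius cycle. Choose one such map $g$ with
$k\geq1$. It fixes an endpoint $\omega$ of $I$, which has type II. Every other
such map $g'$ also fixes $\omega$. Otherwise $g\circ g'\circ g^j$ would send the
closure of $I$ into $I$ for large $j$.

Thus the successive lifts of $\omega$ form a periodic backward orbit
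$(\omega_n)$, and
\[
        0<\dist(\xi_{n+1},\omega_{n+1})=\dist(\xi_n,\omega_n)/m_n
        \qquad(n\gg0).
\]
These distances tend to $0$, so no $Y_n$ recurs infinitely often. The direction
of $t_n$ at $\omega_n$ contains $\xi_n\in\mathcal I$, so it meets $J$. As
$J\subset\TT$, only finitely many directions at $\omega_n$ meet $J$. This
contradicts Lemma~\ref{lem:end}.
\end{proof}

We turn to the case $J\not\subset\TT$. Take $\zeta=D(a,\rho_0)$, $F$, $Z$, $U$
and $N$ as in Proposition~\ref{prop:rigid}, with $a$ algebraic. Let $M'/M$ be a
finite extension containing $a$ and an element $c$ of valuation $\rho_0$, and
let $\varpi$ be a uniformizer of $M'$. Choose a prime $\ell>\max\{d,p\}$ so
large that $D(a,\rho_0-\delta)\subset U$, where $\delta=v(\varpi)/\ell$. Adjoin
the $\ell$-th roots of unity to $M'$, and put
\[
        b=a+c\,\varpi^{-1/\ell}.
\]

Fix a branch above $b$. Let $U_n\subset Y_n$ now denote the component of
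$f^{-n}(U)$ containing $t_n$, and let $\Phi_n$ be its profile. Choose points
$\zeta_n\in Z$ in $U_n$ with $\zeta_0=\zeta$ and $f(\zeta_{n+1})=\zeta_n$. Put
\[
        \rho_n=\rho(\zeta_n)=\Phi_n^{-1}(\rho_0),\qquad
        V_n=D\bigl(t_n,\Phi_n^{-1}(\rho_0+1)\bigr).
\]
Thus $V_{n+1}$ is a component of $f^{-1}(V_n)$. Since $Z$ is bounded, the
numbers $\rho(V_n)\leq\rho_n+1$ are bounded above, and the $\xi_n$ lie in a
finite subtree $\TT_0\subset\TT$ with ends of type II.

\begin{lemma}\label{lem:stable}
If the branch is APF, then some open subgroup $H$ of $G_K$ preserves every
$V_n$. Moreover, the reduction of $f$ at $\zeta_n$ has degree greater than one
for infinitely many $n$.
\end{lemma}

\begin{proof}
Put $L=M'(b)$. Since $\xi_j\in\TT_0$, the $t_j$ are bounded. For the same
reason, the denominator $B$ of $f=A/B$ has bounded valuation on $\bigcup_jY_j$.
Fix $n$, and write $\OO_{L(t_n)}=\OO_L[y]$. For $j\leq n$ write $t_j=T_j(y)$,
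where $T_0=b$ and the $T_j\in L[X]$ have coefficients bounded independently of
$j$ and $n$. The polynomial
\[
        R_j=A(T_{j+1})-T_j\,B(T_{j+1})
\]
vanishes at $y$. It is therefore the product of the minimal polynomial of $y$
and a polynomial with uniformly bounded coefficients.

Apply (R1) over $L$, and let $\Delta$ be the resulting disc containing $G_L^uy$.
The valuation of $R_j$ on $\Delta$ tends to infinity with $u$, uniformly in $j$
and $n$. Hence we can fix $u$, independent of $n$, such that
\[
        v\bigl(f(T_{j+1}(x))-T_j(x)\bigr)\geq\rho(V_j)
        \qquad\text{if }x\in\Delta\text{ and }T_{j+1}(x)\in Y_{j+1}.
\]

We claim that $T_j(\Delta)\subset V_j$. This is clear for $j=0$. Suppose that it
holds for $j$ and fails for $j+1$. Then $T_{j+1}(\Delta)$ is a disc containing
$t_{j+1}$, so it contains a disc $V'$ with
$V_{j+1}\subsetneq V'\subset Y_{j+1}$. The last inequality gives
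$f(V')\subset V_j$, which is impossible. This proves the claim, and in
particular $G_L^ut_n\subset V_n$. The group $H=G_L^uG_{LK_\infty}$ thus
preserves every $V_n$, and it is open because the branch is APF.

If the degree at $\zeta_{n+1}$ is one, then $f$ is injective on $V_{n+1}$ by
Lemma~\ref{lem:profile}. Every element of $H$ fixing $t_n$ then fixes $t_{n+1}$.
This cannot hold for all large $n$, since $K_\infty/K$ is infinite.
\end{proof}

\begin{proposition}\label{prop:off-tree}
No branch above $b$ is APF.
\end{proposition}

\begin{proof}
Suppose that our branch is APF. We distinguish two cases.

\emph{Case 1: there is a disc $Y$ with $Y_n=Y$ for infinitely many $n$.} By
Proposition~\ref{prop:rigid}(3), $\rho_n$ takes a single value $\rho_Y$ at these
indices. Let $S_n^-\geq S_n^+$ be the left and right slopes of $\Phi_n$ at
$\rho_n$. We show that $S_n^-/S_n^+$ is bounded.

Choose $\tau$ in a pro-$\ell$ subgroup of $G_{M'}$ with $\tau b\neq b$, so that
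$v(\tau b-b)=\rho_0-\delta$. The disc $D(a,\rho_0-\delta)$ is $\tau$-stable. The
preimage under $f$ of a disc has at most $d<\ell$ components, so by induction
$\tau$ preserves each component of each iterated preimage of this disc. Hence
$z_n=\tau t_n-t_n$ satisfies $v(z_n)\geq\Phi_n^{-1}(\rho_0-\delta)$. Applying
$f^n$ shows that equality holds. By concavity of $\Phi_n$,
\[
        0<\rho_n-v(z_n)\leq\delta/S_n^-,\qquad
        \rho(V_n)\geq\rho_n+1/S_n^+.
\]

The open group $H\cap\tau H\tau^{-1}$ preserves both $V_n$ and $\tau V_n$. Its
elements $\sigma$ therefore satisfy $v(\sigma z_n/z_n-1)\geq1/S_n^+$. By
Lemma~\ref{lem:ax}, the denominator of the rational number $v(z_n)$ is
$O(S_n^+)$. When $Y_n=Y$, the same holds for $\rho_Y-v(z_n)$, which is positive
and at most $\delta/S_n^-$. So $S_n^-/S_n^+$ is bounded at these indices.

This ratio is the product of the separable degrees of the reductions of $f$ at
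$\zeta_1,\dots,\zeta_n$. These degrees must then equal one from some index on.
By Lemma~\ref{lem:stable}, we can choose $n<n'$ with $Y_n=Y_{n'}=Y$ such that
the reduction of $f^{n'-n}$ at $\zeta_{n'}$ is purely inseparable of degree
greater than one. Take a closed disc $V\subset Y$ strictly containing $\zeta_n$
and $\zeta_{n'}$. On the component of $f^{-(n'-n)}(V)$ containing $\zeta_{n'}$,
the profile fixes $\rho_Y$, has no break there, and has slope greater than one.
Lemma~\ref{lem:return} gives a Frobenius cycle, a contradiction.

\emph{Case 2: no disc occurs infinitely often among the $Y_n$.} By (B2),
$f^{-1}(\TT_0)$ meets only finitely many components of $\Ber\setminus\TT$. So
the first alternative in \eqref{eq:jump} holds for large $n$. Put
$h_n=\dist(\xi_n,\zeta_n)$, and let $m_n$ be the degree of $f$ at $\zeta_{n+1}$.
By concavity, $h_{n+1}\leq h_n/m_n$. Lemma~\ref{lem:stable} now gives $h_n\to0$.

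Choose $\zeta_n'$ in $U$ with $F^N(\zeta_n')=\zeta_n$. Then
$\rho(\zeta_n')=\rho_0$ by Proposition~\ref{prop:rigid}(1). Let $\xi_n'$ be the
boundary point of the component of $F^{-N}(Y_n)$ containing $\zeta_n'$. We have
$F^N(\xi_n')=\xi_n$ and $\dist(\xi_n',\zeta_n')\leq h_n$. The $\xi_n'$ lie in
$F^{-N}(\TT_0)$, a finite union of bounded segments. Each of their limit points
is a disc in $U$ with $\rho=\rho_0$, and a segment contains at most two such
discs. Hence the set $\Lambda$ of limit points of $(\xi_n)$ is finite. Let
$\omega_n$ be a point of $\Lambda$ nearest to $\xi_n$. Then
$\dist(\xi_n,\omega_n)\to0$, and $f(\omega_{n+1})=\omega_n$ for large $n$. So
$(\omega_n)$ eventually agrees with a periodic backward orbit.

Every $\omega\in\Lambda$ equals $F^N(x)$ for a disc $x\subset U$ with
$\rho(x)=\rho_0$. By Proposition~\ref{prop:rigid}(1), the open subdiscs of $x$
miss $Z$, so they miss $J$. Thus at most one direction at $x$ meets $J$, and by
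(B1) the same is true at $\omega$. Finally, the direction of $t_n$ at $\omega_n$
contains $Y_n$, and hence $\zeta_n\in J$. This contradicts Lemma~\ref{lem:end}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (b) implies (a). Propositions~\ref{prop:tree} and~\ref{prop:off-tree}
show that (a) implies (c). Assume (c), and let $F$ fix $\omega$ with purely
inseparable reduction of degree $q>1$. Above any non-exceptional point,
Lemma~\ref{lem:approach} gives a branch of $F$ converging to $\omega$. The
reduction permutes the points of $\PP$ over each finite field containing its
coefficients. So every backward orbit of directions is periodic, and every
multiplicity is $q$. By Corollary~\ref{cor:convergent}, the branch is Sen, and
so is the branch of $f$ that it determines. The last assertion of the theorem
follows from Corollary~\ref{cor:classical}.
\end{proof}

\section{The case of good reduction}

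For good reduction we can decide the question for each branch, whether or not
the reduction is inseparable.

\begin{proposition}\label{prop:good}
Suppose that $f$ has good reduction $\bar f$, of inseparable degree $q$. A
branch $(t_n)$ is APF if and only if all of the following hold:
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item $q>1$;
\item the sequence $(\bar t_n)$ is periodic, but $(t_n)$ is not;
\item $\bar f$ has multiplicity exactly $q$ at every $\bar t_n$.
\end{enumerate}
Every APF branch of $f$ is then a Sen branch.
\end{proposition}

\begin{proof}
Condition (2) is necessary, because an APF extension is infinite and has finite
residue field. Assume it, and enlarge $K$ to contain $t_0$. The return map on
the residue disc of $t_0$ is a power series over $\OO_K$. If its Weierstrass
degree is one, it is invertible; then $K_\infty/K$ is finite and $q=1$.
Otherwise Lemma~\ref{lem:contraction} shows that the branch converges to the
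Gauss point, and Corollary~\ref{cor:convergent} applies.
\end{proof}

\begin{corollary}\label{cor:sing}
Let $f\in K[X]$ have degree $q=p^a>1$, and suppose that its finite critical
points have bounded orbits. For every nonperiodic branch there is a constant
$\beta$ such that
\[
        K_n=K_\infty^{(v(q)n+\beta)}\qquad(n\gg0).
\]
\end{corollary}

\begin{proof}
By \cite[Prop.~2.1]{Sing} and Lemma~\ref{lem:base}, we may assume that $f$ is
monic, $f(0)=0$, $f'\in q\OO_K[X]$ and $t_0\in K$. Then $\bar f=X^q$ and
$v_G(f')=v(q)$. If $v(t_0)<0$, apply Proposition~\ref{prop:local}(3) to
$1/f(1/X)$ and the points $1/t_n$. Otherwise let $a_n\in\OO_K$ be the
Teichm\"uller lift of $\bar t_n$. The sequence $(a_n)$ is periodic, and
$v(t_n-a_n)\to0$ by Lemma~\ref{lem:contraction}. Apply the same proposition to
$P_n(X)=f(X+a_{n+1})-a_n$ and the points $t_n-a_n$.
\end{proof}

\section{Polynomials, examples and the conjecture}

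\subsection{Inseparable cycles of polynomials}

It remains to check that Theorem~\ref{thm:main} applies to every polynomial in
the conjecture.

\begin{lemma}\label{lem:polynomial}
If $f\in K[X]$ has degree divisible by $p$ and its finite critical points have
bounded orbits, then $f$ has an inseparable cycle.
\end{lemma}

\begin{proof}
We may assume that $f$ is monic. Choose $D_0=D(0,r)$, with $r<0$ rational, that
contains the finite critical orbits and satisfies $f^{-1}(D_0)=D(0,r/d)$. Take
$n$ with $n\,v(d)+r>0$, and put $F=f^n$. Choose $y\in D_0$ with $v(y-F(c))=r$
for every finite critical point $c$ of $F$. Computing the resultant of $F-y$ and
$F'$ in two ways gives
\[
        \sum_{F(x)=y}v(F'(x))=n\,d^n\,v(d)+(d^n-1)r>0.
\]
So $v(F'(x))>0$ for some $x$ with $F(x)=y$. Let $D\subsetneq D_0$ be the
component of $F^{-1}(D_0)$ containing $x$. By the choice of $y$, the residue
class of $x$ in $D$ contains no zero of $F'$. Hence $v(F')\geq v(F'(x))>0$
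throughout $D$.

The map $F$ has a fixed point $a\in D$. The function
$\rho\mapsto\rho(F(D(a,\rho)))-\rho$ is negative at $\rho(D)$ and positive for
large $\rho$. So $F$ fixes some disc $D(a,\rho)\subset D$ with $\rho$ rational,
and its reduction there has zero derivative.
\end{proof}

\subsection{Counterexamples in every degree}

\begin{example}\label{ex:power}
Let $d$ be divisible by $p$ but not a power of $p$, and let $f$ be a polynomial
of degree $d$ with good reduction. The multiplicity of $\bar f$ at $\infty$ is
$d$, so by Proposition~\ref{prop:good} no point $b$ with $v(b)<0$ has an APF
branch. Nor does any point whose reduction is not periodic. For $f=X^d$ and
$b=1/p$ the failure is elementary, since the tame ramification is infinite.
\end{example}

\begin{example}\label{ex:lattes}
Let $E/\mathbb Z_p$ be the canonical lift of an ordinary elliptic curve over
$\mathbb F_p$. The Verschiebung lifts to an endomorphism of $E$, which induces a
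map $g$ of degree $p$ on $E/\{\pm1\}=\PP_{\mathbb Z_p}$. Its critical values lie
in the image of $E[2]$, which is finite and stable, so $g$ is PCF. Its reduction
is good and separable. By Proposition~\ref{prop:good}, the map $g^a$ of degree
$p^a$ has no APF branch above any point.
\end{example}

\subsection{A positive example with bad reduction}

\begin{example}
Let $K=\mathbb Q_p$ and
\[
        f(X)=cX^{p^2}(1-X)^p,\qquad c=\frac{(p+1)^{p^2+p}}{p^{p^2}}.
\]
The finite critical points are $0$, $1$ and $p/(p+1)$, and
$p/(p+1)\mapsto1\mapsto0\mapsto0$. So $f$ is PCF. If $\lambda^{p^2-1}=1/c$, then
$v(\lambda)>0$, and
\[
        \lambda^{-1}f(\lambda X)=X^{p^2}(1-\lambda X)^p
\]
reduces to $X^{p^2}$. By Theorem~\ref{thm:main}, there is a Sen branch above
every $b\in\overline K$. By Example~\ref{ex:power}, no polynomial of the same
degree with good reduction has this property.
\end{example}

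\begin{thebibliography}{99}

\bibitem{AS} A.~Abbes and T.~Saito, \emph{Ramification of local fields with
imperfect residue fields}, Amer. J. Math. \textbf{124} (2002), 879--920.

\bibitem{Ax} J.~Ax, \emph{Zeros of polynomials over local fields---the Galois
action}, J. Algebra \textbf{15} (1970), 417--428.

\bibitem{BR} M.~Baker and R.~Rumely, \emph{Potential theory and dynamics on the
Berkovich projective line}, Amer. Math. Soc., 2010.

\bibitem{BP} M.~Barcau and V.~Pa\c sol, \emph{Iterated extensions and the
ramification dichotomy}, arXiv:2606.29310.

\bibitem{Benedetto} R.~L.~Benedetto, \emph{Dynamics in one non-archimedean
variable}, Amer. Math. Soc., 2019.

\bibitem{CDL} B.~Cais, C.~Davis and J.~Lubin, \emph{A characterization of
strictly APF extensions}, J. Th\'eor. Nombres Bordeaux \textbf{28} (2016),
417--430.

\bibitem{Deligne} P.~Deligne, \emph{Les corps locaux de caract\'eristique $p$,
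limites de corps locaux de caract\'eristique $0$}, in Repr\'esentations des
groupes r\'eductifs sur un corps local, Hermann, 1984, 119--157.

\bibitem{FRL} C.~Favre and J.~Rivera-Letelier, \emph{Rigidit\'e, expansion et
entropie en dynamique non-archim\'edienne}, preprint, 2025.

\bibitem{Feiner} A.~Feiner, \emph{Infinitely wildly ramified arboreal
representations for postcritically finite polynomials with potential good
reduction}, arXiv:2310.09372.

\bibitem{Fontaine} J.-M.~Fontaine, \emph{Il n'y a pas de vari\'et\'e ab\'elienne
sur $\mathbb Z$}, Invent. Math. \textbf{81} (1985), 515--538.

\bibitem{HJ} S.~Hamblen and R.~Jones, \emph{Roots of unity and higher
ramification in iterated extensions}, arXiv:2211.02087.

\bibitem{Lubin} J.~Lubin, \emph{Elementary analytic methods in higher
ramification theory}, J. Number Theory \textbf{133} (2013), 983--999.

\bibitem{RL} J.~Rivera-Letelier, \emph{Points p\'eriodiques des fonctions
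rationnelles dans l'espace hyperbolique $p$-adique}, Comment. Math. Helv.
\textbf{80} (2005), 593--629.

\bibitem{Sen} S.~Sen, \emph{Ramification in $p$-adic Lie extensions}, Invent.
Math. \textbf{17} (1972), 44--50.

\bibitem{Serre} J.-P.~Serre, \emph{Local fields}, Springer, 1979.

\bibitem{Sing} M.~O.-S.~Sing, \emph{A dynamical analogue of Sen's theorem},
arXiv:2102.09684.

\bibitem{Temkin} M.~Temkin, \emph{Metric uniformization of morphisms of
Berkovich curves}, Adv. Math. \textbf{317} (2017), 438--472.

\bibitem{Wintenberger} J.-P.~Wintenberger, \emph{Le corps des normes de
certaines extensions infinies de corps locaux; applications}, Ann. Sci. \'Ecole
Norm. Sup. (4) \textbf{16} (1983), 59--89.

\end{thebibliography}

\end{document}
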